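# Convergence of Davis's iteration for the Schwarz–Christoffel parameter problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis's iteration looks for the prevertices of a Schwarz–Christoffel map by multiplying each gap between them by the ratio of the desired to the computed side length. Marshall and Rohde asked for a convergence proof, in terms of $K$, for polygons that are $K$-quasicircles. We prove local convergence for every $K$, after a subdivision of the sides governed by $K$, at any rate above $\max(\frac12,\frac{K-1}{K+1})$. This threshold is sharp. Neither the constants nor the size of the basin of attraction depend on the number of vertices, and no subdivision is needed when $K$ is near 1. For an arbitrary Jordan polygon with angles $(1+\beta_j)\pi$, the convergence factor tends under subdivision to exactly $\max(\frac12,\max|\beta_j|)$. The geodesic zipper algorithm supplies a starting point in the basin.

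## §0. Introduction

The Schwarz–Christoffel formula gives the conformal map of the disc $\mathbb D$ onto a polygon, once the preimages of the vertices are known. How can they be found? Davis [D] proposed a very simple rule: compute the polygon belonging to the current guess, and shrink or stretch each arc of the circle according to whether its side came out too long or too short. Banjai and Trefethen [BT] combined this rule with the fast multipole method to treat polygons with about $10^5$ vertices.

The success of the rule has lacked an explanation. Howell [H] found polygons for which Davis's method diverges even locally. Driscoll and Vavasis [DV] proposed another iteration and conjectured its convergence. Bishop [B] computes prevertices in linear time by correcting quasiconformal maps, and remarks that he has not seen a convergence proof for any of the methods that adjust the parameters by comparing image polygons. Marshall and Rohde, having proved convergence of the geodesic zipper algorithm, asked for a convergence theorem for the method of [BT] on $K$-quasicircles, in terms of $K$ [MR, §7].

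Our answer rests on the fact that the continuous form of the linearized iteration is triangular in the Fourier basis, with diagonal
$$1,\ \tfrac12,\ \tfrac13,\ \tfrac14,\ \dots$$
*for every domain*. The eigenvalue 1 comes from the automorphisms of the disc and is harmless.

Section 1 describes the iteration. In Section 2 we find the powers of the adjoint operator in closed form and estimate them by Goluzin's inequality. Section 3 bounds the nonlinear terms, with constants that do not depend on the polygon.

Section 4 treats polygons without subdivision. If $K$ is near 1, or if the polygon is finely inscribed in a $C^1$ curve, the iteration converges at any rate above $1/2$. Since the eigenvalues are known in advance, they can also be removed one at a time. A cycle of $\nu-1$ steps with the relaxation exponents $\frac21,\frac32,\dots,\frac{\nu}{\nu-1}$ converges at any rate above $1/(\nu-1)!$ (Theorem 4.1).

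The main result, Theorem 5.1, covers all $K$ and hence all Jordan polygons. If the sides are cut into pieces that are short compared with the local distance between corners, then the relative error in every gap after $m$ steps is at most
$$C\rho^m\qquad\text{for any fixed }\ \rho>\max\Big(\frac12,\frac{K-1}{K+1}\Big),$$
uniformly in the number of vertices. Section 6 finds the limiting convergence factor of each polygon and shows that this threshold cannot be lowered.

These theorems are local: the first guess must lie in a ball of fixed radius in a Hölder norm. Section 7 shows that the geodesic algorithm of [MR] produces such a guess. We do not prove convergence from an arbitrary starting point.

## §1. Davis's iteration

Let $\Gamma$ be a Jordan polygon with interior $\Omega$. Let $w_1,\dots,w_n$ be **nodes** on $\Gamma$, in positive order, that include all its corners. The interior angle at $w_j$ is $(1+\beta_j)\pi$, with $\beta_j=0$ if $w_j$ is not a corner. Thus
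$$\sum\beta_j=-2,\qquad b:=\max|\beta_j|<1 .$$
Put $\ell_j^*=|w_{j+1}-w_j|$. Given positive gaps $d_j=x_{j+1}-x_j$ with sum $2\pi$, set
$$\ell_j(d)=\int_{x_j}^{x_{j+1}}\prod_l|e^{it}-e^{ix_l}|^{\beta_l}\,dt .$$
One step with exponent $\omega\in[1,2]$ is
$$D_\omega:\quad d_j\longmapsto c\,d_j\big(\ell_j^*/\ell_j(d)\big)^\omega ,$$
where $c$ restores the sum $2\pi$. **Davis's iteration** is $D_1$. By the argument principle, its fixed points are exactly the gap vectors of the conformal maps of $\mathbb D$ onto $\Omega$. We call them **solutions**.

Fix one such map $f$, with $f(e^{it_j})=w_j$, so that
$$f'(z)=f'(0)\prod(1-ze^{-it_l})^{\beta_l}.$$
The arcs $I_j=[t_j,t_{j+1}]$ of $\mathbb T=\mathbb R/2\pi\mathbb Z$ are the **cells**. We assume they have length at most 1, as they will in every application. A gap vector $d$ is recorded by its relative error, the step function $u$ equal to $u_j=d_j/|I_j|-1$ on $I_j$. It has mean zero.

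Fix $0<s<1$. Write $\|U\|_s$ for the Hölder seminorm on $\mathbb T$, and for step functions put
$$\|u\|=\max_{i\ne j}\frac{|u_i-u_j|}{\operatorname{diam}(I_i\cup I_j)^s}.$$
Let $\Lambda$ and $X$ be the spaces of complex Hölder functions and step functions of mean zero. On these spaces the seminorms are norms and control the supremum. Note that
$$|e|\le M|I|^s\text{ on every cell }I\quad\Longrightarrow\quad\|e\|\le 2M. \tag{1.1}$$

**Definition 1.1.** An iteration **converges at rate $\rho$**, with constants $\delta$ and $C$, if for every real $u\in X$ with $\|u\|<\delta$ the iterates $u^{(m)}$ tend to a solution $u^{(\infty)}$ and
$$\|u^{(m)}-u^{(\infty)}\|\le C\rho^m\|u\| .$$

Let $Q$ subtract the mean from a function. Let $\Pi$ and $E$ replace a function by its averages over the cells, with respect to $dt$ and $|f'(e^{it})|\,dt$ respectively. Then $\|\Pi U\|\le\|U\|_s$ and $\|EU\|\le\|U\|_s$.

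**Lemma 1.2.** *There is a linear map $R:X\to\Lambda$, preserving real functions, with $\Pi R=1$ and $\|R\|\le C$.*

*Proof.* The midpoints of $I_i$ and $I_j$ are at distance at least $\frac12\operatorname{diam}(I_i\cup I_j)$. So the piecewise linear function $U_0$ with value $u_j$ at the midpoint of $I_j$ has $\|U_0\|_s\le C\|u\|$. Its average on $I_j$ differs from $u_j$ by at most $C\|u\||I_j|^s$. Correct the average by adding a tent function supported on $I_j$. ∎

Let $U$ be bounded and real, with mean zero and $\sup|U|<1$. Let $V$ be a periodic primitive of $U$, and put $\psi(t)=t+V(t)$. The points $\psi(t_j)$ have relative error $u=\Pi U$. Changing variables by $\psi$ in $\ell_j(d)$ gives
$$1+D_\omega(u)=\frac{c\,(1+u)}{\big(E[(1+U)e^{G_U}]\big)^\omega},\qquad 
G_U(t)=\sum_l\beta_l\log\frac{\sin\frac12(\psi(t)-\psi(t_l))}{\sin\frac12(t-t_l)} . \tag{1.2}$$
Define
$$AU=-Q\sum_l\beta_l\,\big(V(t)-V(t_l)\big)\,\tfrac12\cot\tfrac12(t-t_l). \tag{1.3}$$
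For a given polygon, $A$ is bounded in the supremum norm, and it is not affected by subdividing the sides.

Let $J$ be the derivative of $D_1$ at $0$. That of $D_\omega$ is $1+\omega(J-1)$. By (1.2), $J\Pi U=Q(\Pi U-EU+EAU)$. Hence
$$Ju=QEAu\quad(u\in X),\qquad J\Pi-\Pi A=Q(E-\Pi)(A-1). \tag{1.4}$$

We shall also use the functions
$$q(z)=1+\frac{zf''(z)}{f'(z)}=\sum_{m\ge0}q_mz^m,\qquad g(\tau)=\sum_l\beta_l\,\tfrac12\cot\tfrac12(\tau-t_l).$$
On the real axis $g$ is the derivative of $\log|f'(e^{it})|$. For $\operatorname{Im}\tau>0$ we have $g(\tau)=iq(e^{i\tau})$, and $g(\bar\tau)=\overline{g(\tau)}$. Koebe's bound $|f''/f'|\le6/(1-|z|^2)$ therefore gives, with an absolute constant,
$$|g(x+iy)|\le C/|y|,\qquad 0<|y|\le\pi. \tag{1.5}$$

**Lemma 1.3.** *Let $t$ be real and let $h$ be holomorphic near the disc $|\tau-t|\le a$. If $|h(x+iy)|\le M/|y|$ on the boundary, then $|h(\tau)|\le2aM/(a^2-|\tau-t|^2)$ inside.*

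*Proof.* On the boundary $|a^2-(\tau-t)^2|=2a|y|$. Apply the maximum principle to $(a^2-(\tau-t)^2)h$. ∎

## §2. The continuous operator

We call $\Gamma$ a **$K$-quasicircle** if it admits a $K$-quasiconformal reflection, and we put
$$k=\frac{K-1}{K+1}.$$
By a theorem of Ahlfors this is quantitatively equivalent to the three-point condition [L, Ch. I.6]. Every Jordan polygon is a quasicircle. We call $f$ **central** if $\operatorname{dist}(f(0),\Gamma)$ is at least half the inradius of $\Omega$.

The conformal map $F:\mathbb D\to\Omega$ that sends $0$ to the reflection of $\infty$ extends to a $K$-quasiconformal homeomorphism of $\mathbb C$. It is therefore quasisymmetric, and on $\overline{\mathbb D}$ it is $1/K$-Hölder with constant $C(K)\operatorname{diam}\Gamma$ [AIM, Ch. 3]. In particular the inradius is at least $c(K)\operatorname{diam}\Gamma$.

A central map thus has the form $f=F\circ m_0$, where $m_0$ is an automorphism of $\mathbb D$ with $|m_0(0)|\le1-c(K)$. So $f$ too is quasisymmetric and $1/K$-Hölder on the circle, with constants controlled by $K$. It extends $K$-quasiconformally to the sphere, with its pole in $|z|\ge1+c(K)$.

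The estimates of this section use the geometry through one condition:
$$|\log f'(r'\zeta)-\log f'(r\zeta)|\le\gamma\log\frac{1-r}{1-r'}+M\qquad(0\le r\le r'<1,\ |\zeta|=1). \tag{2.1}$$
Taking $\zeta$ to be a prevertex shows that (2.1) forces $b\le\gamma$.

**Lemma 2.1.** *If $\Gamma$ is a $K$-quasicircle and $f$ is central, then (2.1) holds with $\gamma=k$ and $M=M(K)$. For any $\Gamma$ and $f$, it holds with $\gamma=b$ and $M=M(f)$.*

*Proof.* Let $G(z)=z+\cdots$ be univalent in $\mathbb D$, with a $K$-quasiconformal extension to the sphere. Goluzin's inequality, in the quasiconformal form due to Kühnau and Lehto (see the majorant principle in [L, Ch. II.3]), states that
$$\Big|\log\frac{z^2G'(z)}{G(z)^2}\Big|\le k\log\frac1{1-|z|^2}.$$
Take for $G$ the normalization of $f\circ m$, where $m(x)=\zeta(x+r)/(1+rx)$. If $p$ is the pole of $f$, then $|m^{-1}(p)-1|\ge(|p|-1)/(|p|+1)\ge c(K)$.

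The maps $G$ as above whose pole has distance at least $c(K)$ from $1$ form a compact family. For each of them $G(x)/x$ is finite and nonzero on $[0,1]$. Hence $|\log(G(x)/x)|\le C(K)$ there.

Now take $x=(r'-r)/(1-rr')$. The first claim follows from
$$G'(x)=\frac{f'(r'\zeta)}{f'(r\zeta)(1+rx)^2},\qquad\frac1{1-x^2}\le\frac{1-r}{1-r'} .$$

For the second claim, only the prevertex nearest to $\zeta$ can contribute an unbounded term to $\log f'$. The imaginary part of that term is bounded. Its real part is handled by the inequalities
$$\frac12\le\Big|\frac{1-r\xi}{1-r'\xi}\Big|\le\frac{1-r}{1-r'}\qquad(|\xi|=1).\qquad∎$$

**Proposition 2.2.** *For $m\ge1$,*
$$Ae^{imt}=\frac1m\sum_{j=1}^m\overline{q_{m-j}}\,e^{ijt}.$$
*In particular $1,\frac12,\frac13,\dots$ are eigenvalues of $A$.*

*Proof.* Write $z=e^{it}$ and $\zeta=e^{it_l}$. Then $\frac12\cot\frac12(t-t_l)=\frac i2\frac{z+\zeta}{z-\zeta}$, and
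$$(z^m-\zeta^m)\frac{z+\zeta}{z-\zeta}=z^m+2\sum_{j=1}^{m-1}z^j\zeta^{m-j}+\zeta^m .$$
Insert this in (1.3) with $V=z^m/(im)$. Use $\sum\beta_l=-2$, $q_0=1$, and $q_j=-\sum_l\beta_le^{-ijt_l}$ for $j\ge1$. ∎

Since $A$ commutes with conjugation, the negative frequencies behave in the same way. Put $\Phi(z)=zf'(z)/f'(0)$, which lies in $H^1$, and
$$PU=e^{it}\int_{\mathbb T}U\overline\Phi\,\frac{dt}{2\pi}+e^{-it}\int_{\mathbb T}U\Phi\,\frac{dt}{2\pi}.$$

**Theorem 2.3.** *Assume (2.1) with $0<\gamma<s$. Let $p$ be a real polynomial with $p(1)=1$, and suppose that $|p|<\rho$ on*
$$\Sigma=\{\tfrac12,\tfrac13,\dots\}\cup\{|\lambda|\le\gamma/s\}.$$
*Then $\|p(A)^m-P\|_{\Lambda\to\Lambda}\le C\rho^m$ for $m\ge0$, where $C$ depends only on $\gamma,M,s,p,\rho$. In particular $A$ and $P$ are bounded on $\Lambda$ in terms of $\gamma,M,s$.*

*Proof.* Let $\mathcal B$ be the space of functions $W=\sum_{m\ge1}W_mz^m$, holomorphic in $\mathbb D$, with
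$$\|W\|_{\mathcal B}=\int_{\mathbb T}\int_0^1|W(re^{it})|(1-r)^{s-1}\,dr\,dt<\infty .$$
For a trigonometric polynomial $U$ with positive-frequency part $U_+$, put
$$\langle U,W\rangle=\sum_{m\ge1}\hat U(m)\overline{W_m}=\frac1\pi\iint_{\mathbb D}(zU_+)'\,\overline W\,dx\,dy .$$
Cauchy's formula gives $|(zU_+)'|\le C\|U\|_s(1-|z|)^{s-1}$, so $|\langle U,W\rangle|\le C\|U\|_s\|W\|_{\mathcal B}$.

Conversely, $U_+'(a)=\langle U,z(1-\bar az)^{-2}\rangle$, and this kernel has norm at most $C(1-|a|)^{s-1}$. The Hardy–Littlewood theorem [Du, Theorem 5.1] then gives
$$\|U_+\|_s\le C\sup\{|\langle U,W\rangle|:\|W\|_{\mathcal B}\le1\}. \tag{2.2}$$

By Proposition 2.2, $\langle AU,W\rangle=\langle U,TW\rangle$, where
$$TW(z)=\int_0^zq(\xi)W(\xi)\frac{d\xi}\xi=\int_0^zW\,\frac{d\Phi}\Phi .$$
Thus $T\Phi^j=\Phi^j/j$. Moreover $T$ is integration in the variable $\log\Phi$, so
$$T^mW(r'\zeta)=\int_0^{r'}\frac{Y^{m-1}}{(m-1)!}\,q(r\zeta)W(r\zeta)\frac{dr}r,\qquad Y=\log\frac{r'}r+\log f'(r'\zeta)-\log f'(r\zeta).$$
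For $\theta>\gamma/s$, condition (2.1) yields
$$\frac{|Y|^{m-1}}{(m-1)!}\le\theta^{m-1}e^{|Y|/\theta}\le C\theta^m r^{-1/\theta}\Big(\frac{1-r}{1-r'}\Big)^{\gamma/\theta}.$$
Use $|q(r\zeta)|\le C/(1-r)$ and integrate first in $r'$. This gives
$$\|T^mW\|_{\mathcal B}\le C\theta^m\int_{\mathbb T}\int_0^1|W(re^{it})|\,r^{-1-1/\theta}(1-r)^{s-1}\,dr\,dt .$$

Let $\mu\ge2$ be the least integer with $1/\mu\le\gamma/s$. Let $\mathcal B_\mu$ consist of the $W\in\mathcal B$ vanishing to order at least $\mu$ at $0$. For such $W$ we have $|W|\le Cr^\mu\|W\|_{\mathcal B}$ when $r\le\frac12$, and $\mu>1/\theta$. Hence $\|T^m\|\le C\theta^m$ on the invariant subspace $\mathcal B_\mu$.

Choose $\theta'>\theta>\gamma/s$ so that $|p|\le\rho$ on $|\lambda|=\theta'$. Integrating $p(\lambda)^m(\lambda-T)^{-1}$ over this circle gives $\|p(T)^m\|\le C\rho^m$ on $\mathcal B_\mu$.

For $j<\mu$ we have $j\gamma<s$, so $\|\Phi^j\|_{\mathcal B}\le C$ by (2.1). Every $W\in\mathcal B$ can therefore be written as $\sum_{j<\mu}a_j\Phi^j+\widetilde W$, with $\widetilde W\in\mathcal B_\mu$, $a_1=W'(0)$, and all terms bounded by $C\|W\|_{\mathcal B}$. It follows that
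$$|\langle(p(A)^m-P)U,W\rangle|=|\langle U,\,p(T)^mW-a_1\Phi\rangle|\le C\rho^m\|U\|_s\|W\|_{\mathcal B}.$$
By (2.2) and conjugation, the theorem holds for trigonometric polynomials.

For general $U$, pass to the limit along the Fejér means. They converge uniformly without increasing $\|U\|_s$, and $A$ and $P$ are continuous in the supremum norm. ∎

The operator $T$ belongs to the family of generalized Cesàro operators. The spectra of such operators on Bergman spaces were studied by Young [Y] and by Aleman and Constantin [AC]. The weight $e^{|Y|/\theta}$ above is the counterpart of the exponential of the symbol that appears in the resolvent in [AC].

## §3. The nonlinear terms

The sum $\sum|\beta_l|$ may be of order $n$, so $G_U$ cannot be estimated term by term. We turn it into an area integral by means of a pseudoanalytic extension in the sense of Dyn'kin [Dy].

**Lemma 3.1.** *There are $\delta_0>0$ and $C$, depending only on $s$, such that for complex $U\in\Lambda$ with $\|U\|_s<\delta_0$,*
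$$\sup|G_U|+\|G_U\|_s\le C\|U\|_s .$$

*Proof.* Take $V$ with mean zero. Let $\phi$ be an even smooth bump function of integral 1, and put $\phi_y=|y|^{-1}\phi(\cdot/|y|)$. Let $\chi$ be a smooth cutoff supported in $[-1,1]$ and equal to 1 near $0$. Extend $V$ to the cylinder $\mathbb C/2\pi\mathbb Z$ by
$$V(x+iy)=\chi(y)\big[(V*\phi_y)(x)+iy\,(U*\phi_y)(x)\big].$$
The $x$- and $y$-derivatives of the bracket equal $U(x)$ and $iU(x)$, up to $O(\|U\|_s|y|^s)$. Hence
$$|V|+|\nabla V|\le C\|U\|_s,\qquad|\bar\partial V|\le C\|U\|_s|y|^s .$$
For small $\delta_0$ the map $\psi(\tau)=\tau+V(\tau)$ is 2-bi-Lipschitz on the cylinder.

Fix a real $t$ different from all $t_l$, and let
$$h(\tau)=\log\frac{\sin\frac12(\psi(\tau)-\psi(t))}{\sin\frac12(\tau-t)} .$$
The quotient is $1+O(\|U\|_s)$, so $h$ is well defined and bounded. It is $C^1$ away from $t$, and it tends to $\pm iV(t)/2$ as $y\to\pm\infty$.

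Apply the Cauchy–Green formula to $h$ with the kernel $\frac12\cot\frac12(\tau-t_l)$. The two ends of the cylinder contribute the mean of the two limits, which is $0$. A small circle about $t$ contributes nothing in the limit. Summing with the weights $\beta_l$, we obtain
$$G_U(t)=-\frac1\pi\iint_{|y|\le1}\bar\partial V(\tau)\,g(\tau)\,\tfrac12\cot\tfrac12\big(\psi(\tau)-\psi(t)\big)\,dx\,dy .$$

By (1.5), $|g\,\bar\partial V|\le C\|U\|_s|y|^{s-1}$. The cotangent is at most $C/|\tau-t|$, which bounds $\sup|G_U|$. Its values for $t$ and $t'$ differ by at most $C|t-t'|/(|\tau-t||\tau-t'|)$. Since $0<s<1$, scaling gives
$$\iint_{\mathbb C}\frac{|y|^{s-1}\,|t-t'|}{|\tau-t||\tau-t'|}\,dx\,dy=C|t-t'|^s .\qquad∎$$

Now put $U=Ru$ in (1.2). The norm $\sup|u|+\|u\|$ is an algebra norm on step functions. So $D_\omega$ extends holomorphically to a ball of $X$ whose radius depends only on $s$, and $\|D_\omega(u)\|\le C(s)\|u\|$ there.

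**Lemma 3.2.** *Assume (2.1) with $0<\gamma<s$. Let $D$ be a composition of at most $\nu$ maps $D_\omega$. Suppose that for some $m\ge1$ and $\rho<1$,*
$$\|D'(0)^m-\Pi PR\|\le\rho^m/2. \tag{3.1}$$
*Then $D$ converges at rate $\rho$, with constants depending only on $\gamma,M,s,\nu,m,\rho$.*

*Proof.* For $|a|<\frac12$ put
$$u_a=\Pi\Big(\frac{1-|a|^2}{|e^{it}-a|^2}-1\Big).$$
This records the prevertices after an automorphism of the disc, so it is a solution. Also
$$u_{a+a'}-u_a=\Pi\big(2\operatorname{Re}(\overline{a'}e^{it})\big)+O\big((|a|+|a'|)|a'|\big).$$

Let $u$ be real, with $\|u\|\le\sigma$ and $|a|\le\sigma$, where $\sigma$ is small. Cauchy's estimates for $D^m$ give
$$D^m(u)-u_a=D'(0)^m(u-u_a)+O(\sigma\|u-u_a\|).$$
Define $a'$ by $PR(u-u_a)=2\operatorname{Re}(\overline{a'}e^{it})$, so that $|a'|\le C\|u-u_a\|$. By (3.1),
$$\|D^m(u)-u_{a+a'}\|\le(\rho^m/2+C\sigma)\|u-u_a\|\le\rho^m\|u-u_a\|$$
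once $\sigma$ is fixed small enough.

Start from $a=0$ and repeat. The increments of $a$ decay geometrically and sum to at most $C\|u\|$. So the bounds by $\sigma$ persist if $\|u\|<\delta$, and the iterates converge at rate $\rho$ to some $u_{a_\infty}$. ∎

## §4. Flat polygons and over-relaxation

By the **mesh** of a polygon inscribed in a curve we mean the largest diameter of the arcs into which its nodes cut the curve.

**Theorem 4.1.** *Let $0<s<1$, $\nu\ge3$, $\frac12<\rho<1$ and $1/(\nu-1)!<\rho'<1$. Consider either*

*(a) polygons that are $K_0$-quasicircles, with arbitrary nodes and $f$ central; or*

*(b) polygons of mesh at most $\mu_0$ inscribed in a fixed $C^1$ Jordan curve $\Gamma_0$, with $f(0)$ a fixed point inside $\Gamma_0$.*

*If $K_0-1$, respectively $\mu_0$, is small enough, then $D_1$ converges at rate $\rho$, and*
$$D_{\nu/(\nu-1)}\circ\dots\circ D_{3/2}\circ D_2$$
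*converges at rate $\rho'$. The numbers $K_0,\mu_0,\delta,C$ depend only on $s,\nu,\rho,\rho'$, and in case (b) on $\Gamma_0$ and $f(0)$.*

The proof compares $E$ with $\Pi$. For a cell $I$ let
$$\kappa_I=\int_I\Big|\frac{|f'|}{\int_I|f'|}-\frac1{|I|}\Big|\,dt\le2 .$$
Then
$$|(E-\Pi)U|\le\kappa_I|I|^s\|U\|_s\quad\text{on }I. \tag{4.1}$$

**Lemma 4.2.** *Suppose that $\gamma\le\frac14$, $L\ge1$, all cells have length at most $h\le1/L$, and*
$$|f''(z)/f'(z)|\le L+\gamma/(1-|z|). \tag{4.2}$$
*Then $\kappa_I\le C(\gamma+Lh)$ for every cell.*

*Proof.* We have $|g(x+iy)|\le2+L+\gamma/|y|$. Lemma 1.3 gives $|g(t)|\le6L+2\gamma/\operatorname{dist}(t,\partial I)$ on $I$. Put $\xi=2\operatorname{dist}(t,\partial I)/|I|$. The ratio of $|f'(e^{it})|$ to its value at the midpoint lies between $e^{-3Lh}\xi^{2\gamma}$ and $e^{3Lh}\xi^{-2\gamma}$. Integrate over $0<\xi<1$. ∎

*Proof of Theorem 4.1.* We first claim that, as $K_0\to1$ or $\mu_0\to0$, the largest cell length $h$ tends to $0$, and that for each $\gamma>0$ inequality (4.2) eventually holds with some fixed $L(\gamma)$.

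In case (a), write $f=F\circ m_0$ as in Section 2. The majorant principle gives $|F''/F'|\le6k/(1-|z|^2)$, and $m_0''/m_0'$ is bounded. This proves (4.2). After normalization, $F$ tends uniformly to the identity on the circle. So only short arcs can be mapped to segments, and $h\to0$.

In case (b), normalize by $f'(0)>0$. By Radó's theorem [P, Ch. 2], $f$ tends uniformly on $\overline{\mathbb D}$ to the conformal map for $\Gamma_0$. Hence $h\to0$, and $\arg f'(e^{it})$ converges uniformly, modulo an additive constant, to a continuous function. Approximate that function by the imaginary part of a polynomial $p_0$. Eventually $|\operatorname{Im}(\log f'-p_0)-\text{const}|\le\gamma/2$ in $\mathbb D$. Schwarz's lemma then gives (4.2) with $L=1+\max|p_0'|$. This proves the claim.

The derivatives of the two iterations are $p(J)$, where
$$p(\lambda)=\lambda\qquad\text{or}\qquad p(\lambda)=\prod_{j=2}^\nu\frac{j\lambda-1}{j-1}.$$
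On $\{0,\frac12,\frac13,\dots\}$ these polynomials are bounded by $\frac12$ and $1/(\nu-1)!$ respectively. Write $\rho_1$ for the corresponding rate, $\rho$ or $\rho'$.

Fix $\gamma_1\in(0,s)$ so small that $|p|<\rho_2$ on the set $\Sigma$ of Theorem 2.3, for some $\rho_2<\rho_1$. Inequality (4.2) implies (2.1) with $\gamma_1$ and $M=L(\gamma_1)$. By (1.1), (1.4) and (4.1),
$$\|J\Pi-\Pi A\|\le C\max\kappa_I,\qquad\|J\|\le C .$$
Since $\Pi R=1$, telescoping and Theorem 2.3 give
$$\|p(J)^m-\Pi PR\|\le C\rho_2^m+C_m\max\kappa_I .$$
Choose $m$ so that the first term is at most $\rho_1^m/4$. By the claim and Lemma 4.2, $\max\kappa_I\to0$. So (3.1) eventually holds, and Lemma 3.2 applies. ∎

## §5. Corners and quasicircles

We call the nodes **$\eta$-fine** if, for every $j$, the closed disc of radius $\ell_j^*/\eta$ about $w_j$ contains at most one corner of $\Gamma$.

**Theorem 5.1.** *Let $K>1$, $\max(\frac12,k)<\rho<1$ and $k/\rho<s<1$. There are positive constants $\eta,\delta,C$, depending only on $K,\rho,s$, with the following property. If the polygon $\Gamma$ is a $K$-quasicircle, the nodes are $\eta$-fine and $f$ is central, then Davis's iteration converges at rate $\rho$ with constants $\delta$ and $C$.*

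The argument of Section 4 is not enough here, because $\kappa_I$ does not become small on the cells next to a corner. We will isolate the effect of these cells in an averaging operator of norm at most $b$.

Let $\mathcal C$ be the set of the $t_j$ with $\beta_j\neq0$. We also call its points corners, and write $\beta_c$ for the exponent at $c$. For $0<\varepsilon\le\frac1{20}$, consider the condition
$$\text{for every cell }I,\text{ at most one corner lies within distance }|I|/\varepsilon^2\text{ of }I. \tag{5.1}$$

Let $r_c$ be the distance from $c$ to the nearest other corner. The arcs $Z_c=\{|t-c|\le r_c/3\}$ are disjoint. Under (5.1), a cell that meets $Z_c$ is shorter than $r_c/100$. Lemma 1.3 with radius $r_c/2$, together with (1.5), gives
$$g(t)=\frac{\beta_c}{t-c}+g_c(t),\qquad|g_c|\le\frac C{r_c},\quad|g_c'|\le\frac C{r_c^2}\qquad\text{on }Z_c. \tag{5.2}$$

Choose cutoffs $\chi_c$ and $\tilde\chi_c$ with values in $[0,1]$, as rescaled copies of two fixed smooth functions, so that

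- $\chi_c=1$ for $|t-c|\le r_c/20$, and $\chi_c=0$ for $|t-c|\ge r_c/10$;
- $\tilde\chi_c=1$ for $|t-c|\le r_c/5$, and $\tilde\chi_c=0$ for $|t-c|\ge r_c/4$.

Define
$$He(t)=-\sum_c\beta_c\,\chi_c(t)\,\frac1{t-c}\int_c^te .$$
For a cell $I\subset Z_c$ let $\delta_I=\max_I|t-c|$. Let $\mathcal W$ be the space of step functions, not necessarily of mean zero, that are supported in $\bigcup_c\{|t-c|\le r_c/5\}$. Give it the norm
$$\|e\|_{\mathcal W}=\max_c\max_{I\subset Z_c}\frac{|e_I|}{\min(\delta_I,\varepsilon r_c)^s}.$$

**Lemma 5.2.** *Assume (2.1) with $0<\gamma<s$, and (5.1). For $e\in\mathcal W$ with $\|e\|_{\mathcal W}\le1$,*
$$\text{(a) }\ \|EHe\|_{\mathcal W}\le b,\qquad\text{(b) }\ \|EHe\|\le C,\qquad\text{(c) }\ \|JQe-QEHe\|\le C\varepsilon^s .$$
*Here $C$ depends only on $\gamma,M,s$.*

*Proof.* (a) Cells that meet the support of $\chi_c$ lie in $|t-c|\le r_c/5$. The weight $\min(\delta_I,\varepsilon r_c)^s$ increases away from $c$. So for $t\in I$, the average of $|e|$ between $c$ and $t$ is at most the weight of $I$.

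(b) Take two cells $I,I'$ and put $\Delta=\operatorname{diam}(I\cup I')$. On each cell, either $He=0$ or $|He|\le\delta_I^s$. So the values of $He$ on $I$ and $I'$ differ by at most $2(3\Delta)^s$, unless one of the cells, say $I$, meets the support of some $\chi_c$ and has $\delta_I>3\Delta$.

In that case both cells lie in an arc of length $\Delta$, on one side of $c$, on which $\frac23\delta_I\le|t-c|\le\frac43\delta_I$. On this arc $|(He)'|\le C\delta_I^{s-1}$. So $He$ oscillates there by at most $C\delta_I^{s-1}\Delta\le C\Delta^s$.

(c) On $Z_c$ put $v_c(t)=\int_c^te$, which has Lipschitz constant at most $(\varepsilon r_c)^s$. Let $V=\sum\tilde\chi_cv_c$. This function vanishes at every corner, so (1.3) reduces to $AV'=-Q(Vg)$. We have
$$V'=e+B_0,\qquad Vg=-He+B_1,$$
where
$$B_0=\sum_c\tilde\chi_c'v_c,\qquad B_1=\sum_cv_c\Big(\tilde\chi_cg_c+\beta_c\frac{\tilde\chi_c-\chi_c}{t-c}\Big).$$
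By (5.2), the term belonging to $c$ in either sum is supported in $Z_c$ and has Lipschitz constant at most $C\varepsilon^sr_c^{s-1}$. The arcs $Z_c$ are disjoint, so $\|B_0\|_s+\|B_1\|_s\le C\varepsilon^s$. Since $Qe=V'-QB_0$,
$$AQe=QHe-QB_1-AQB_0 .$$
Now use the boundedness of $A$ on $\Lambda$ and the first identity in (1.4). ∎

**Proposition 5.3.** *Assume (2.1) with $\gamma>0$, and let $\max(\frac12,\gamma/s)<\rho<1$. There are $m$ and $\varepsilon$, depending only on $\gamma,M,s,\rho$, such that (5.1) implies*
$$\|J^m-\Pi PR\|\le\rho^m/2 .$$

*Proof.* Call a cell *near* if it lies in $\{|t-c|\le\varepsilon r_c\}$ for some $c$.

Suppose that $I$ is not near. Let $c$ be a corner closest to $I$, at distance $a$. Then $\varepsilon r_c<a+|I|$, while (5.1) gives $|I|\le\varepsilon^2(a+r_c)$. Hence $|I|\le4\varepsilon a$. By Lemma 1.3, $|g|\le C/a$ on $I$. Therefore $\kappa_I\le C\varepsilon$.

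Write
$$(E-\Pi)(A-1)U=S_1U+S_2U,$$
where $S_1U$ is the part supported on the near cells. On a near cell $|I|\le\delta_I\le\varepsilon r_c$. So (1.1) and (4.1) give
$$\|S_1U\|+\|S_1U\|_{\mathcal W}\le C\|(A-1)U\|_s,\qquad\|S_2U\|\le C\varepsilon\|U\|_s .$$

Fix $\theta$ with $\max(\frac12,\gamma/s)<\theta<\rho$, and let $\|U\|_s\le1$. Theorem 2.3 gives $\|A^iU-PU\|_s\le C\theta^i$, and hence $\|(A-1)A^iU\|_s\le C\theta^i$. Define
$$e_0=0,\qquad e_{i+1}=EHe_i+S_1A^iU,\qquad y_i=\Pi A^iU+Qe_i .$$
Since $b\le\gamma<\theta$, Lemma 5.2(a) gives $\|e_i\|_{\mathcal W}\le C\theta^i$. Part (b) then gives $\|e_i\|\le C\theta^i$. Thus
$$\|y_i-\Pi PU\|\le C\theta^i .$$
By (1.4) and Lemma 5.2(c),
$$Jy_i-y_{i+1}=QS_2A^iU+(JQe_i-QEHe_i)=O(\varepsilon^s)\quad\text{in }X .$$
As $y_0=\Pi U$ and $\|J\|\le C$, it follows that
$$\|J^m\Pi U-\Pi PU\|\le C\theta^m+C_m\varepsilon^s .$$
Apply this to multiples of $U=Ru$. Choose first $m$ large and then $\varepsilon$ small. ∎

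*Proof of Theorem 5.1.* By Lemma 2.1, condition (2.1) holds with $\gamma=k$ and $M=M(K)$. Take $m$ and $\varepsilon$ from Proposition 5.3.

If a corner $c$ lies within $|I_j|/\varepsilon^2$ of $I_j$, then the quasisymmetry of $f$ gives
$$|f(e^{ic})-w_j|\le C(K,\varepsilon)\,\ell_j^* .$$
So $\eta$-fine nodes satisfy (5.1) when $\eta\le1/C(K,\varepsilon)$. Lemma 3.2 completes the proof. ∎

**Corollary 5.4.** *Suppose that the lengths of adjacent sides of the $K$-quasicircle $\Gamma$ have ratio at most $L$. Then the conclusion of Theorem 5.1 holds when every side is cut into $N\ge N_0(K,L,\rho,s)$ equal pieces.*

*Proof.* Suppose a disc of radius $r$, centered on a side $\sigma$, contains two corners. By the three-point condition, its center and these corners lie in a connected subset of $\Gamma$ of diameter at most $C(K)r$. This subset contains $\sigma$ or an adjacent side. Hence $r\ge|\sigma|/(C(K)L)$, and the nodes are $\eta$-fine for $N>C(K)L/\eta$. ∎

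For example, a single $N$ and a single rate serve all generations of the von Koch snowflake.

## §6. The exact convergence factor

By (1.4), $J$ fixes every vector of $\mathcal M=\Pi\operatorname{span}(e^{it},e^{-it})$, the complexified tangent space to the family of solutions. The **convergence factor** is the spectral radius of $J$ on $X/\mathcal M$.

**Theorem 6.1.** *Fix any Jordan polygon $\Gamma$ and any conformal map $f$ onto its interior. Let $\rho_N$ be the convergence factor when each side is cut into $N$ equal pieces. Then*
$$\lim_{N\to\infty}\rho_N=\max\big(\tfrac12,\,b\big).$$

*Proof.* Use Lemma 2.1 with $\gamma=b$, and Proposition 5.3 with $s$ close to 1. This gives $\limsup\rho_N\le\max(\frac12,b)$.

For the lower bound, let $\lambda_0=\frac12$ if $b\le\frac12$. Otherwise let $\lambda_0=-\beta_c$, where $|\beta_c|=b$. Since $\lambda_0\ne1$, it suffices to find eigenvalues of $J$ tending to $\lambda_0$. The argument is a variant of collectively compact approximation [An]. Constants may now depend on $f$, but not on $N$.

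*Step 1: the limit operator.* Let $\mathcal Y$ consist of the bounded measurable functions that have one-sided limits $U(c\pm)$ at the corners and finite norm
$$\|U\|_{\mathcal Y}=\sup|U|+\max_c\sup_{t\in Z_c}\frac{|U(t)-U(c\pm)|}{|t-c|^{1/2}} .$$
The sign is that of $t-c$. Let $\mathcal Y_0$ be the subspace on which all these limits vanish. It is complemented by the span of the functions $\chi_c^\pm$, the restrictions of $\chi_c$ to the two sides of $c$.

Let $\mathcal R\subset\mathcal Y$ consist of the functions that are locally Lipschitz off $\mathcal C$ and have finite norm
$$\|U\|_{\mathcal R}=\sup|U|+\sup\operatorname{dist}(t,\mathcal C)^{1/4}|U'(t)| .$$

The function $\frac12\cot\frac12(t-c)-\chi_c(t)/(t-c)$ is smooth. Hence
$$AQ=H+S,$$
where $S$ maps bounded functions boundedly to Lipschitz functions on $\mathbb T$. In particular $S$ is compact on $\mathcal Y$.

If $|U|\le|t-c|^\sigma$ on $Z_c$, then $|HU|\le b|t-c|^\sigma/(1+\sigma)$ there. So $H$ has spectral radius at most $2b/3$ on $\mathcal Y_0$. On $\mathcal Y/\mathcal Y_0$ it is diagonal, with entries $-\beta_c$.

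If $|\lambda|>2b/3$, $U\in\mathcal Y$ and $(\lambda-H)U\in\mathcal R$, then, locally uniformly in $\lambda$,
$$\|HU\|_{\mathcal R}\le C\big(\|U\|_{\mathcal Y}+\|(\lambda-H)U\|_{\mathcal R}\big). \tag{6.1}$$
Indeed, after subtracting multiples of the $\chi_c^\pm$ we may assume $U\in\mathcal Y_0$. The Neumann series with $\sigma=\frac34$ then gives $U=O(|t-c|^{3/4})$, and we differentiate the formula for $HU$.

Since $S$ is compact, the spectrum of $AQ$ in $|\lambda|>2b/3$ consists of isolated eigenvalues. It contains $\lambda_0$. For $\lambda_0=\frac12$ this is Proposition 2.2. For $\lambda_0=-\beta_c$, note that $(AQ+\beta_c)U$ has no jump at $c$, so $AQ+\beta_c$ is not onto. Let $U_0$ be an eigenfunction for $\lambda_0$. By (6.1), $HU_0\in\mathcal R$.

*Step 2: the discrete operators.* Number the cells outward on one side of $c$. Within $Z_c$, the $j$-th cell has $\delta_I$ comparable to $(j/N)^{1/(1+\beta_c)}$. So on every cell except the first, $\delta_I\le C_0|t-c|$, with $C_0\ge1$ independent of $N$.

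Let $E^\circ$ agree with $E$, except that $E^\circ U=U(c\pm)$ on the two cells that touch each corner $c$. If $h$ is the largest cell length, then
$$\|E-1\|_{\mathcal R\to\mathcal Y}+\|E^\circ-1\|_{\mathcal R\to\mathcal Y}\le Ch^{1/4}\to0. \tag{6.2}$$
This holds because functions in $\mathcal R$ are $\frac34$-Hölder between corners.

Put $J^\circ=E^\circ H+ES$. Its range consists of step functions. For large $N$ it equals $EAQ$ on step functions, since $Hu$ is then constant on the cells that touch a corner. By (1.4), $J^\circ$ and $J$ have the same nonzero eigenvalues.

The operator $E^\circ H$ is uniformly bounded on $\mathcal Y$, and on $\mathcal Y/\mathcal Y_0$ it acts as $H$ does. It maps $\mathcal Y_0$ into the step functions that are supported in $\bigcup Z_c$ and vanish on the first cells. On these, $\max|e_I|/\delta_I^{1/2}$ is a norm uniformly equivalent to that of $\mathcal Y$.

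Suppose this norm is 1, and let $t$ lie in a cell $I$ other than the first. Within distance $\delta_I/(4C_0)$ of $c$ we have $|e|\le\frac12\delta_I^{1/2}$. These points make up at least a fraction $1/(4C_0)$ of the arc from $c$ to $t$. So $E^\circ H$ has norm at most $\vartheta b$ on this space, where $\vartheta=1-1/(8C_0)$.

Consequently $(\lambda-E^\circ H)^{-1}$ is bounded on $\mathcal Y$, uniformly in $N$, on compact subsets of
$$O=\{|\lambda|>\vartheta b\}\setminus\{-\beta_c:c\in\mathcal C\}.$$

*Step 3: conclusion.* Since $|\lambda_0|\ge b$, every sufficiently small circle about $\lambda_0$ lies in $O$ and in the resolvent set of $AQ$. On such a circle,
$$(\lambda-E^\circ H)^{-1}ES-(\lambda-H)^{-1}S=(\lambda-E^\circ H)^{-1}\big[(E-1)S+(E^\circ-1)H(\lambda-H)^{-1}S\big].$$
By (6.1) and (6.2), this tends to $0$ in operator norm. The factorization
$$\lambda-J^\circ=(\lambda-E^\circ H)\big(1-(\lambda-E^\circ H)^{-1}ES\big)$$
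now shows that the resolvent of $J^\circ$ is uniformly bounded on the circle for large $N$.

Suppose that, for infinitely many $N$, $J^\circ$ had no eigenvalue inside the circle. The maximum principle would then bound its resolvent at $\lambda_0$. But
$$(J^\circ-\lambda_0)U_0=(E^\circ-1)HU_0+(E-1)SU_0\to0,$$
a contradiction. ∎

**Corollary 6.2.** *The conclusion of Theorem 5.1 fails for every $\rho<\max(\frac12,k)$.*

*Proof.* Convergence at rate $\rho$ implies $\|J^m(J-1)\|\le2C\rho^m$. So every eigenvalue of $J$ other than 1 has modulus at most $\rho$. By the proof of Theorem 6.1, it suffices to find $K$-quasicircle polygons with $b$ arbitrarily close to $k$.

Let $0<k'<k$. A wedge of angle $(1-k')\pi$ admits a $\frac{1+k'}{1-k'}$-quasiconformal reflection that is linear in the angle. Hence so does a symmetric lens with this angle. A polygon finely inscribed in the lens, through its two vertices, is the image of the lens under a $(1+o(1))$-bi-Lipschitz map of the plane. It is therefore a $K$-quasicircle, and it has $b\ge k'$. ∎

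## §7. Starting values

A closed disc-chain is a cyclic sequence of disjoint open discs, each tangent to the next. Marshall and Rohde [MR, §2] cover any Jordan polygon by the closures of such discs, with radii at most $\varepsilon$. The geodesic algorithm, applied to the points of tangency, produces an explicit map $\varphi_c$, which we normalize by $\varphi_c(f(0))=0$.

By [MR, Theorems 5.3 and 6.1], $\varphi_c$ extends conformally to $\Omega$ and, after a rotation,
$$\sup_\Omega|\varphi_c-f^{-1}|\le C\varepsilon^{1/2}\log(1/\varepsilon). \tag{7.1}$$
The constant depends only on the distance from $f(0)$ to the discs.

**Corollary 7.1.** *In the setting of Theorem 5.1, let $\operatorname{diam}\Gamma=1$ and $\ell=\min\ell_j^*$. There is $c=c(K,\rho,s)>0$ with the following property. Run the geodesic algorithm with $\varepsilon=c\,\ell^{4K}$, and take as first guess the arguments of the boundary values $\varphi_c(w_j)$. Then Davis's iteration converges from this guess to a solution, with error at most $C\rho^m$ after $m$ steps.*

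*Proof.* The Hölder continuity of $f$ gives $|I_j|\ge\ell^K/C$. By (7.1) and (1.1), the initial error satisfies
$$\|u\|\le C\varepsilon^{1/2}\log(1/\varepsilon)\,\ell^{-K(1+s)}=Cc^{(1+s)/4}\,\varepsilon^{(1-s)/4}\log(1/\varepsilon).$$
This is less than $\delta$ when $c$ is small. ∎

Thus the geodesic algorithm followed by Davis's iteration solves the parameter problem for every Jordan polygon. The work of the first stage does not depend on the accuracy required, and the second stage gains digits at a rate independent of the number of vertices.

The starting accuracy in Corollary 7.1 is surely pessimistic, and we have not computed the constants $\eta$ and $N_0$. We do not know whether a damped version of the iteration converges from every starting point once the sides are finely subdivided.
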